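\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{Strict $4$-Du Bois Singularities Need Not Be Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Perlman and Raychaudhury recently gave the first strict $1$-Du Bois singularities that are not local complete intersections. We show that there are such examples which are strict $4$-Du Bois and strict $3$-rational. We also determine, for every $m$, which cones over rational homogeneous varieties are strict $m$-Du Bois or strict $m$-rational.
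\end{abstract}

\maketitle

\section{Introduction}

On a singular complex variety $Z$, the K\"ahler differentials $\Omega^p_Z$ map to the complexes $\DB^p_Z$ of Du Bois \cite{DB}. The former are computed from equations and the latter from Hodge theory. The variety is called \emph{strict $m$-Du Bois} if the two agree for all $p\leq m$, and there is a parallel notion of \emph{strict $m$-rational} singularities. For $m=0$ these are the usual Du Bois and rational singularities. For local complete intersections both conditions are governed by the minimal exponent, and examples exist for every $m$; see \cite{MOPW,JKSY,FL,MP,CDM}.

Outside that class, K\"ahler differentials tend to have torsion or to fail to be reflexive \cite{GR}. This led Shen, Venkatesh and Vo \cite{SVV} to introduce weaker conditions, reserving the word ``strict'' for the original ones. The question remained whether the strict conditions force a singularity to be a complete intersection; see \cite[Section 2.3]{Shen} and the account in \cite{KPR} of the 2024 AIM workshop on the subject. The most accessible classes give few examples. A finite quotient singularity that is strict $1$-Du Bois is smooth \cite{SS}, and the proofs in \cite{HH} show the same for a toric singularity that is strict $2$-Du Bois.

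Kim, Perlman and Raychaudhury \cite{KPR} have now shown that generic determinantal varieties are strict $1$-Du Bois; they report that Chen, Dirks and Olano found this independently. They also show that these varieties are neither strict $2$-Du Bois nor strict $1$-rational. As far as we know, it has been open whether either of these two conditions implies the complete intersection property. Neither does, and nor do the next two conditions of each kind.

\begin{theorem}\label{thm:examples-intro}
Let $Z$ be the affine cone over the Grassmannian $\Gr(2,r)$ with $r\geq 5$ in its Pl\"ucker embedding, over the spinor variety $S_{10}\subset\PP^{15}$, or over the Cayley plane $E_6/P_1\subset\PP^{26}$. Put $a=2$, $3$, $4$ respectively. Then $Z$ is strict $a$-Du Bois and strict $(a-1)$-rational, and it is not a local complete intersection.
\end{theorem}

These levels are exact, and no other homogeneous variety improves on them.

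\begin{theorem}\label{thm:classification-intro}
Let $X\subsetneq\PP^N$ be a rational homogeneous variety embedded by a complete linear system, let $Z$ be the affine cone over $X$, and let $m\geq1$. Then $Z$ is strict $m$-Du Bois precisely when $X$ appears in the table below and $2m\leq\delta$. It is strict $m$-rational precisely when $X$ appears in the table and $2m<\delta$.
\[
\begin{array}{l|c}
X & \delta\\ \hline
\text{the quadric } Q^n\subset\PP^{n+1},\ n\geq2 & n\\
\text{the Segre variety } \PP^r\times\PP^s,\ r,s\geq 1 & 2\\
\text{the symplectic Grassmannian } \IG(2,2r),\ r\geq3 \text{ (Pl\"ucker embedding)} & 3\\
\text{the Grassmannian } \Gr(2,r),\ r\geq5 \text{ (Pl\"ucker embedding)} & 4\\
\text{the spinor variety } S_{10}\subset\PP^{15} & 6\\
F_4/P_4\subset\PP^{25} & 7\\
\text{the Cayley plane } E_6/P_1\subset\PP^{26} & 8
\end{array}
\]
\end{theorem}

The Du Bois complexes of a cone are known in terms of twisted forms on its base \cite{CHWW,SVV}, and on a Hermitian symmetric space the cohomology of these forms is given by theorems of Bott and Kostant \cite{Bott,Kostant61}, as in the work of Snow \cite{Snow}. Our main task is therefore to show that the K\"ahler differentials have no torsion in any degree. We identify their graded pieces with top eigenspaces of a Casimir operator, following the method of Kostant \cite{Kostant65}, and find these eigenspaces by a convexity argument on monomials.

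Section \ref{sec:prelim} fixes notation and translates the two singularity conditions into statements about graded pieces. Section \ref{sec:reduction} shows that the strict Du Bois property passes to Dynkin subdiagrams, and records two obstructions in low degree. Section \ref{sec:minuscule} contains the calculation of K\"ahler differentials (Lemma \ref{lem:kahler}) and the proof of Theorem \ref{thm:examples-intro} (see Theorem \ref{thm:examples}). Section \ref{sec:general} treats hyperplane sections, excludes all remaining homogeneous varieties, and proves Theorem \ref{thm:classification-intro} (see Theorem \ref{thm:classification}).

We work over $\CC$, and number simple roots as Bourbaki does.

\section{Preliminaries and Notation}\label{sec:prelim}

\begin{definition}[\cite{SVV}]
Let $Z$ be a variety of dimension $d$, and put $\mathbf{D}=R\mathcal{H}om(-,\omega_Z^\bullet)[-d]$. Then $Z$ is \emph{strict $m$-Du Bois} if the natural map $\Omega^p_Z\to\DB^p_Z$ is a quasi-isomorphism for all $p\leq m$. It is \emph{strict $m$-rational} if the natural map $\Omega^p_Z\to\mathbf{D}(\DB^{d-p}_Z)$ is a quasi-isomorphism for all $p\leq m$.
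\end{definition}

A hypersurface with minimal exponent $\tilde\alpha$ is strict $m$-Du Bois exactly when $\tilde\alpha\geq m+1$ \cite{MOPW,JKSY}, and strict $m$-rational exactly when $\tilde\alpha>m+1$ \cite{FL,MP}. The cone over $Q^n$ has $\tilde\alpha=(n+2)/2$, which gives the following.

\begin{lemma}\label{lem:quadric}
The cone over $Q^n$ is strict $m$-Du Bois if and only if $2m\leq n$, and strict $m$-rational if and only if $2m<n$.
\end{lemma}

Let $X$ be a projectively normal Fano manifold of dimension $n\geq1$. We write
\[
R=\bigoplus_{k\geq0}H^0(X,\cO(k)),\qquad V=R_1,\qquad Z=\Spec R,\qquad U=Z\smallsetminus\{0\}.
\]
Forms on $Z$ and on $U$ are graded, with $x$ and $dx$ of degree $1$ for $x\in V$. Let $\iota$ be contraction with the Euler vector field. On forms of degree $k$ we have $d\iota+\iota d=k$.

Let $\cA^p$ be the degree $0$ part of the direct image of $\Omega^p_U$ on $X$. The degree $k$ part is $\cA^p(k)$, and there is an exact sequence
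\begin{equation}\label{eq:euler}
0\longrightarrow\Omega^p_X(k)\longrightarrow\cA^p(k)\stackrel{\iota}{\longrightarrow}\Omega^{p-1}_X(k)\longrightarrow0.
\end{equation}
For $k=0$, its connecting maps are non-zero multiples of the cup product with $c_1(\cO(1))$. For $k\neq0$, the map $d/k$ splits it as a sequence of sheaves of vector spaces, so that
\begin{equation}\label{eq:split}
H^q(X,\cA^p(k))\cong H^q(X,\Omega^p_X(k))\oplus H^q(X,\Omega^{p-1}_X(k)).
\end{equation}
As $X$ is Fano, $H^0(X,\Omega_X^p(k))=0$ for $p\geq1$ and $k\leq0$. Since $c_1(\cO(1))\neq0$, it follows that
\begin{equation}\label{eq:nonpositive}
H^0(X,\cA^p(k))=0\qquad\text{for }p\geq1,\ k\leq0.
\end{equation}

\begin{definition}
For $k\geq1$, let $K^p_k$ be the kernel of $\iota$ on the degree $k$ part $\Omega^p_{R,k}$ of $\Omega^p_R$. Restriction to $U$ defines a map
\[
\varphi^p_k\colon K^p_k\longrightarrow H^0(X,\Omega^p_X(k)).
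\]
\end{definition}

We have $\Omega^p_{R,k}\cong K^p_k\oplus K^{p-1}_k$, compatibly with \eqref{eq:split}. The next lemma is a form of the known description of the Du Bois complexes of a cone (compare \cite{CHWW,SVV}).

\begin{lemma}\label{lem:criterion}
For $0\leq m\leq n$, consider the following conditions.
\begin{itemize}
\item[(A)] The map $\Omega^p_R\to H^0(U,\Omega^p_U)$ is bijective for $p\leq m$.
\item[(B)] The sheaf $\cA^p(k)$ has no higher cohomology for $p\leq m$ and $k\geq1$.
\item[(C)] The sheaf $\cA^p$ has no higher cohomology for $p\leq m$.
\end{itemize}
The cone $Z$ is strict $m$-Du Bois if and only if \textup{(A)} and \textup{(B)} hold, and strict $m$-rational if and only if all three hold. Moreover, \textup{(A)} holds if and only if $\varphi^p_k$ is bijective for $1\leq p\leq m$ and $k\geq1$.
\end{lemma}

\begin{proof}
Let $f\colon Y\to Z$ be the blow-up of the vertex, with exceptional divisor $E$. Then $Y$ is the total space of $\cO_X(-1)$, and $\Omega^p_Y(\log E)$ is the pull-back of $\cA^p$. By \cite[Example 7.25]{PS} there is an exact triangle
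\[
Rf_*\Omega^p_Y(\log E)(-E)\longrightarrow\DB^p_Z\longrightarrow\Omega^p_{\{0\}}\stackrel{+1}{\longrightarrow}.
\]
For $p\leq n$, Grothendieck duality then gives $\mathbf{D}(\DB_Z^{n+1-p})\simeq Rf_*\Omega^p_Y(\log E)$. Thus, for $q\geq1$,
\[
H^q(Z,\DB^p_Z)=\bigoplus_{k\geq1}H^q(X,\cA^p(k)),\qquad
H^q(Z,\mathbf{D}(\DB_Z^{n+1-p}))=\bigoplus_{k\geq0}H^q(X,\cA^p(k)).
\]
In degree $q=0$, both complexes have cohomology $H^0(U,\Omega^p_U)$, by \eqref{eq:nonpositive} if $p\geq1$ and by normality if $p=0$. The natural maps from $\Omega^p_Z$ are isomorphisms over $U$, so they are bijective on $H^0$ exactly when the map in (A) is bijective. This proves the two criteria. The last assertion follows from \eqref{eq:split} and \eqref{eq:nonpositive}.
\end{proof}

Now let $G$ be a simply connected semisimple group, with Borel subgroup $B$ and half sum of positive roots $\rho$. We write $V_\mu$ for the irreducible representation of highest weight $\mu$. The Casimir operator acts on it by
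\[
c(\mu)=|\mu+\rho|^2-|\rho|^2,
\]
and every weight $\nu\neq\mu$ of $V_\mu$ satisfies $|\nu+\rho|<|\mu+\rho|$ \cite[Section 13.4, Lemma C]{Humphreys}.

Given a dominant weight $\lambda\neq0$, let $X$ be the closed orbit in the projective space of lines in $V_\lambda^*$. All the embeddings in Theorem \ref{thm:classification-intro} arise in this way. The variety $X$ is Fano and projectively normal, and $R_k=V_{k\lambda}$. By a theorem of Kostant (see \cite[Section 3.5]{BK}), its ideal is generated by the space $I_2$ of quadrics it contains, and $\Sym^2V=V_{2\lambda}\oplus I_2$. We denote the cone over $X$ by $Z(G,\lambda)$.

We index the irreducible homogeneous bundles $E_\mu$ on $X$ by weights, so that $E_\mu(k)=E_{\mu+k\lambda}$ and Bott's theorem has the following consequence. A sheaf is called \emph{acyclic} if all its cohomology vanishes, including $H^0$.

\begin{theorem}[\cite{Bott}]\label{thm:bott}
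If $\mu$ is dominant, then $H^0(X,E_\mu)=V_\mu$ and $E_\mu$ has no higher cohomology. Otherwise $H^0(X,E_\mu)=0$. If $\mu+\rho$ is orthogonal to a root, then $E_\mu$ is acyclic.
\end{theorem}

\section{Reduction Lemmas}\label{sec:reduction}

Obstructions to the comparison of differential forms can be lifted along retractions. This device is used for faces of toric varieties in \cite[Section 3]{HH}, and for direct summands of representations in \cite{SS}. We apply it to subdiagrams. For a set $J$ of simple roots, let $G_J$ be the derived group of the corresponding Levi subgroup, and let $\lambda_J$ be the restriction of $\lambda$. When $\lambda_J\neq0$, we call $(G_J,\lambda_J)$ a \emph{face} of $(G,\lambda)$.

\begin{lemma}\label{lem:face}
The cone $Z(G_J,\lambda_J)$ of a face is a retract of $Z(G,\lambda)$. If $Z(G,\lambda)$ is strict $m$-Du Bois, then so is $Z(G_J,\lambda_J)$.
\end{lemma}

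\begin{proof}
To a vector of weight $\nu$ in $R_k$, assign the sum of the coefficients in $k\lambda-\nu$ of the simple roots outside $J$. This defines a second non-negative grading of $R$. The degree $0$ part of $R_k$ is the irreducible $G_J$-module generated by the highest weight vector. The degree $0$ subring is therefore the coordinate ring of $Z(G_J,\lambda_J)$, and it is also a quotient of $R$. This gives the retraction.

The maps $H^q(Z,\Omega^p_Z)\to H^q(Z,\DB^p_Z)$ are functorial in $Z$. Hence the map for a retract of $Z$ is a direct summand of the map for $Z$, and it is bijective whenever the latter is. Since both varieties are affine, the second assertion follows.
\end{proof}

The first graded pieces of $\Omega^1_R$ give two obstructions. For the relation between Gaussian maps and differentials on cones, see also \cite{GR}.

\begin{lemma}\label{lem:low}
If $Z$ is strict $1$-Du Bois, then $H^0(X,\Omega^1_X(1))=0$, and the Gaussian map
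\[
\textstyle\bigwedge^2V\longrightarrow H^0(X,\Omega^1_X(2)),\qquad x\wedge y\longmapsto x\,dy-y\,dx,
\]
is bijective.
\end{lemma}

\begin{proof}
We have $\Omega^1_{R,1}=dV$, so $K^1_1=0$. Also $\Omega^1_{R,2}=(V\otimes V)/I_2$, and $\iota$ is the multiplication map to $R_2$, so $K^1_2=\bigwedge^2V$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:product}
Let $X=X_1\times X_2$ be a Segre product of rational homogeneous varieties of positive dimension. If $Z$ is strict $1$-Du Bois, then $X_1$ and $X_2$ are linearly embedded projective spaces.
\end{lemma}

\begin{proof}
Write $V=V_1\otimes V_2$. If $X_2$ is not linear, its ideal contains a non-zero quadric, which we write as a symmetric tensor $\sum u_i\otimes v_i$. Choose independent $x,y\in V_1$. Then $\sum xu_i\wedge yv_i$ is a non-zero element of $\bigwedge^2V_1\otimes\Sym^2V_2\subset\bigwedge^2V$. Its image under the Gaussian map is
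\[
(x\,dy-y\,dx)\sum u_iv_i+xy\sum(u_i\,dv_i-v_i\,du_i)=0,
\]
contrary to Lemma \ref{lem:low}. The same argument applies to $X_1$.
\end{proof}

\section{Higher Du Bois singularities and minuscule cones}\label{sec:minuscule}

Call a simple root $\alpha$ \emph{marked} if $(\lambda,\alpha)\neq0$. A \emph{path} of length $p\geq0$ is a sequence $\pi=(\beta_1,\dots,\beta_p)$ of distinct simple roots in which $\beta_1$ is marked and consecutive terms are adjacent in the Dynkin diagram. For a path $\pi$ we put
\[
\gamma_0=0,\qquad \gamma_l=\beta_1+\dots+\beta_l,\qquad \mu(\pi,k)=k\lambda-\gamma_1-\dots-\gamma_p.
\]

In this section $(G,\lambda)$ and the integer $a$ are taken from the following list.
\[
\begin{array}{c|c|c|c|l}
a & X & G & \lambda & \text{paths of length }a\\ \hline
1 & \PP^r\times\PP^s & A_r\times A_s & \omega_1+\omega_1' & (\alpha_1),\ (\alpha_1')\\
2 & \Gr(2,r),\ r\geq5 & A_{r-1} & \omega_2 & (\alpha_2,\alpha_1),\ (\alpha_2,\alpha_3)\\
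3 & S_{10} & D_5 & \omega_5 & (\alpha_5,\alpha_3,\alpha_2),\ (\alpha_5,\alpha_3,\alpha_4)\\
4 & E_6/P_1 & E_6 & \omega_1 & (\alpha_1,\alpha_3,\alpha_4,\alpha_2),\ (\alpha_1,\alpha_3,\alpha_4,\alpha_5)
\end{array}
\]
The first row is the rank one case of \cite{KPR}; we include it because it needs no separate argument. In each row there is one path of each length $p<a$, and there are two of length $a$. The variety $X$ is Hermitian symmetric and $V$ is minuscule. In particular the weight spaces of $V$ are lines, and we fix a generator $x_\nu$ of each. We normalise the invariant form so that all roots have square length $2$. Finally,
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^2V=\bigoplus_{\alpha\text{ marked}}V_{2\lambda-\alpha}.
\end{equation}
For $a=1$ this is Cauchy's formula, and for $a=2$ it is the identity $\bigwedge^2\bigwedge^2=\mathbf{S}_{(2,1,1)}$ of Schur functors. For $a=3$ and $a=4$, the submodule $V_{2\lambda-\alpha}=V_{\omega_3}$ has dimension $120=\binom{16}{2}$ and $351=\binom{27}{2}$ respectively.

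The \emph{depth} of a weight $\nu$ of $V$ is the height of $\lambda-\nu$.

\begin{lemma}\label{lem:paths}
Let $0\leq p\leq a$. As $\pi$ runs over the paths of length $p$,
\begin{enumerate}
\item the weights $\lambda-\gamma_p$ are the weights of $V$ of depth $p$;
\item the spaces $\langle x_\lambda,x_{\lambda-\gamma_1},\dots,x_{\lambda-\gamma_p}\rangle$ are the $B$-stable subspaces of $V$ of dimension $p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a weight of $V$ and $\beta$ a simple root. As $V$ is minuscule, $\nu-\beta$ is a weight if and only if $(\nu,\beta)=1$, and in that case the root vector of $\beta$ sends $x_{\nu-\beta}$ to a non-zero multiple of $x_\nu$. For the path of length $l<a$, the simple roots with $(\lambda-\gamma_l,\beta)=1$ are those which extend it to a path of length $l+1$. This gives (1) by induction.

A $B$-stable subspace is spanned by weight vectors. If it contains one of depth $j$, then it contains one of each smaller depth. Since there is only one weight of each depth less than $a$, assertion (2) follows.
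\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $0\leq p\leq a$.
\begin{enumerate}
\item If $k>p$, then $\Omega^p_X(k)$ has no higher cohomology, and
\[
H^0(X,\Omega^p_X(k))=\bigoplus_\pi V_{\mu(\pi,k)},
\]
where $\pi$ runs over the paths of length $p$. The summands are pairwise non-isomorphic.
\item If $p-a\leq k\leq p$ and $k\neq0$, then $\Omega^p_X(k)$ is acyclic.
\item If $p<a$, then $\cA^p$ has no higher cohomology. On the other hand, $H^a(X,\cA^a)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kostant's theorem \cite{Kostant61}, $\Omega^p_X=\bigoplus_wE_{w\rho-\rho}$, where $w$ runs over the elements of length $p$ in the Weyl group such that $w^{-1}$ is the shortest element taking $\lambda$ to $w^{-1}\lambda$. As $V$ is minuscule, the length of this shortest element is the depth of $w^{-1}\lambda$. By Lemma \ref{lem:paths}, the elements $w$ are thus the products $s_{\beta_1}\cdots s_{\beta_p}$ along paths. For these, $\rho-w\rho=\gamma_1+\dots+\gamma_p$. Hence
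\[
\Omega^p_X(k)=\bigoplus_\pi E_{\mu(\pi,k)}.
\]

Fix $\pi$, put $\mu=\mu(\pi,k)$, and extend $\pi$ to a path of length $a$. For $1\leq i,l\leq a$ we have $(\lambda,\gamma_l)=1$ and $(\rho,\gamma_l)=l$, while $(\gamma_i,\gamma_l)$ is $2$ if $i=l$ and $1$ otherwise. Therefore
\[
(\mu+\rho,\gamma_l)=\begin{cases}k-p-1+l&\text{if }1\leq l\leq p,\\ k-p+l&\text{if }p<l\leq a.\end{cases}
\]
In the range of (2), one of these numbers is zero, so $E_\mu$ is acyclic by Theorem \ref{thm:bott}. If $k>p\geq1$, then $(\mu,\beta_1)=k-p-1\geq0$ and $(\mu,\beta_l)=0$ for $2\leq l\leq p$. Also $(\mu,\beta)\geq0$ for each simple root $\beta$ not in $\pi$. So $\mu$ is dominant whenever $k>p$, and (1) follows.

The Schubert cell decomposition shows that $H^q(X,\Omega^p_X)=0$ for $q\neq p$, and that the dimension of $H^p(X,\Omega^p_X)$ is the number of paths of length $p$. Thus multiplication by $c_1(\cO(1))$ from $H^{p-1}(X,\Omega_X^{p-1})$ to $H^p(X,\Omega_X^p)$ is bijective for $1\leq p<a$ and is not surjective for $p=a$. Assertion (3) now follows from \eqref{eq:euler}.
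\end{proof}

\begin{lemma}\label{lem:kahler}
The map $\varphi^p_k$ is bijective for $1\leq p\leq a$ and all $k\geq1$.
\end{lemma}

\begin{proof}
Put $S=\Sym V$, and let $H$ be the kernel of $\iota$ on $\Omega^p_{S,k}$. The surjection $\Omega^p_{S,k}\to\Omega^p_{R,k}$ commutes with the projector $\iota d/k$, so it maps $H$ onto $K^p_k$. If $k\leq p$, then $H=0$, and the target of $\varphi^p_k$ vanishes by Lemma \ref{lem:cohomology}(2). We assume from now on that $k>p$, and divide the argument into three claims.

\begin{claim}\label{claim:onto}
The map $\varphi^p_k$ is surjective.
\end{claim}

\begin{proof}
For a path $\pi$ of length $p$, consider
\[
\eta_\pi=x_\lambda^{k-p-1}\,\iota(dx_\lambda\wedge dx_{\lambda-\gamma_1}\wedge\dots\wedge dx_{\lambda-\gamma_p})\in H.
\]
By Lemma \ref{lem:paths}(2), this is a $B$-eigenvector of weight $\mu(\pi,k)$. The face given by the roots of $\pi$ is $(A_p,\omega_1)$. Its cone is an affine space contained in $Z$, with coordinates $x_\lambda,x_{\lambda-\gamma_1},\dots,x_{\lambda-\gamma_p}$. The restriction of $\eta_\pi$ to the complement of the origin in this affine space is non-zero, so $\eta_\pi$ is non-zero on $U$. Its image therefore generates the summand $V_{\mu(\pi,k)}$ in Lemma \ref{lem:cohomology}(1).
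\end{proof}

\begin{claim}\label{claim:casimir}
If $V_\mu$ occurs in $K^p_k$, then $|\nu+\rho|\leq|\mu+\rho|$ for every weight $\nu$ of $H$.
\end{claim}

\begin{proof}
On $V\otimes V$, let $\sigma$ exchange the factors, and let $t=\sum e_b\otimes e^b$, where $e_b$ and $e^b$ run over dual bases of the Lie algebra of $G$. On a summand $V_\nu$, the operator $t$ acts by $\frac12c(\nu)-c(\lambda)$. This scalar is $(\lambda,\lambda)$ on $V_{2\lambda}$, and it is smaller than $(\lambda,\lambda)$ on each summand of $I_2$. For a marked root $\alpha$ we have
\[
c(2\lambda-\alpha)=c(2\lambda)-2(2\lambda+\rho,\alpha)+2=c(2\lambda)-4,
\]
so by \eqref{eq:wedge} the scalar is $(\lambda,\lambda)-2$ on all of $\bigwedge^2V$. Give $V$ a Hermitian metric invariant under a maximal compact subgroup of $G$. We have just shown that
\[
(\lambda,\lambda)-1+\sigma-t
\]
is a positive semidefinite Hermitian operator on $V\otimes V$ with image $I_2$.

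Let $D_{ij}$ be this operator acting on the factors $i$ and $j$ of $V^{\otimes k}$, and put $D=\sum_{i<j}D_{ij}$. Then $D$ is positive semidefinite, and its image is the sum of the images of the $D_{ij}$. The Casimir operator of $V^{\otimes k}$ is $C=kc(\lambda)+2\sum_{i<j}t_{ij}$, so there is a constant $\kappa$ with
\begin{equation}\label{eq:D}
D=\kappa+\sum_{i<j}\sigma_{ij}-\tfrac12C.
\end{equation}

Since $D$ commutes with permutations of the factors, it descends along the surjection
\[
V^{\otimes k}\longrightarrow\Omega^p_{S,k},\qquad
v_1\otimes\dots\otimes v_k\longmapsto v_1\cdots v_{k-p}\,dv_{k-p+1}\wedge\dots\wedge dv_k.
\]
The induced operator, again written $D$, is diagonalisable with non-negative eigenvalues. The image of $D_{ij}$ maps onto the degree $k$ part of $I_2\,\Omega^p_S$ if $j\leq k-p$, onto that of $dI_2\wedge\Omega_S^{p-1}$ if $i\leq k-p<j$, and to zero if $i>k-p$. As $I_2$ generates the ideal of $X$, we conclude that
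\[
\Omega^p_{R,k}=\Omega^p_{S,k}/D\,\Omega^p_{S,k}.
\]

By Pieri's rule, $\Omega^p_{S,k}=\Sym^{k-p}V\otimes\bigwedge^pV$ is the sum of two non-isomorphic irreducible $GL(V)$-modules. These are $H$ and the space of closed forms. The operator $\sum\sigma_{ij}$ commutes with $GL(V)$, so it is a scalar on each. By \eqref{eq:D}, the operator $D$ preserves both summands and acts on $H$ as $\kappa'-\frac12C$ for a constant $\kappa'$. Hence $K^p_k=H/DH$ is isomorphic to the kernel of $D$ on $H$.

It follows that $c(\mu)=2\kappa'$, whereas $c(\mu')\leq2\kappa'$ for every summand $V_{\mu'}$ of $H$. A weight $\nu$ of $V_{\mu'}$ then satisfies $|\nu+\rho|\leq|\mu'+\rho|\leq|\mu+\rho|$.
\end{proof}

\begin{claim}\label{claim:convex}
If $V_\mu$ occurs in $K^p_k$, then $\mu=\mu(\pi,k)$ for a path $\pi$ of length $p$, and the $\mu$-weight space of $H$ is spanned by $\eta_\pi$.
\end{claim}

\begin{proof}
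The space $H$ has a finer grading, by the monomials $M$ of degree $k$ in the variables $x_\nu$. Its piece of degree $M$ is
\[
H_M=M\cdot{\textstyle\bigwedge^p}\left\langle\frac{dx_\nu}{x_\nu}-\frac{dx_{\nu'}}{x_{\nu'}}\ \middle|\ x_\nu\text{ and }x_{\nu'}\text{ divide }M\right\rangle.
\]
Thus $H_M\neq0$ if and only if $M$ involves at least $p+1$ variables.

Let $M$ have weight $\mu$, with $H_M\neq0$. Suppose that $M$ involves at least $p+2$ variables, or that two of its exponents are at least $2$. In either case there are distinct $\nu,\nu'$ such that both $Mx_\nu/x_{\nu'}$ and $Mx_{\nu'}/x_\nu$ are monomials involving at least $p+1$ variables. Then $\mu+\varepsilon$ and $\mu-\varepsilon$ are weights of $H$, where $\varepsilon=\nu-\nu'\neq0$. This contradicts Claim \ref{claim:casimir}, because
\[
|\mu+\varepsilon+\rho|^2+|\mu-\varepsilon+\rho|^2=2|\mu+\rho|^2+2|\varepsilon|^2.
\]
Therefore $M=x_{\nu_0}^{k-p}x_{\nu_1}\cdots x_{\nu_p}$ for distinct weights $\nu_i$, and $H_M$ is spanned by
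\[
\eta=x_{\nu_0}^{k-p-1}\,\iota(\xi),\qquad\text{where }\xi=dx_{\nu_0}\wedge\dots\wedge dx_{\nu_p}.
\]

Since $\mu$ is dominant, $|\mu+\beta+\rho|>|\mu+\rho|$ for each positive root $\beta$. By Claim \ref{claim:casimir}, $\mu+\beta$ is not a weight of $H$, so $\eta$ is a $B$-eigenvector. As $p\geq1$, the greatest common divisor of the coefficients of $\eta$ is $x_{\nu_0}^{k-p-1}$. This polynomial is therefore a $B$-eigenvector, and so are $\iota(\xi)$ and $d\iota(\xi)=(p+1)\xi$. Hence $\langle x_{\nu_0},\dots,x_{\nu_p}\rangle$ is $B$-stable, and $\nu_0=\lambda$ if $k>p+1$. By Lemma \ref{lem:paths}(2), $\eta=\pm\eta_\pi$ for some path $\pi$. Finally, $\pi$ is determined by $\mu=\mu(\pi,k)$, so only one monomial $M$ contributes to the $\mu$-weight space.
\end{proof}

By Claim \ref{claim:convex}, $K^p_k$ is isomorphic to a submodule of $\bigoplus_\pi V_{\mu(\pi,k)}$. By Claim \ref{claim:onto} and Lemma \ref{lem:cohomology}(1), $\varphi^p_k$ maps it onto this sum. Comparing dimensions, we see that $\varphi^p_k$ is bijective.
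\end{proof}

The following statement contains Theorem \ref{thm:examples-intro}.

\begin{theorem}\label{thm:examples}
Let $X$ and $a$ be as in the list at the start of this section. The cone $Z$ is strict $m$-Du Bois if and only if $m\leq a$, and strict $m$-rational if and only if $m\leq a-1$. If $a\geq2$, then $Z$ is not a local complete intersection.
\end{theorem}

\begin{proof}
For $m=a$, condition (A) of Lemma \ref{lem:criterion} holds by Lemma \ref{lem:kahler}, and condition (B) holds by Lemma \ref{lem:cohomology} and \eqref{eq:split}. By Lemma \ref{lem:cohomology}(3), condition (C) holds for $m=a-1$ and fails for $m=a$. Thus $Z$ is strict $a$-Du Bois and strict $(a-1)$-rational, and it is not strict $a$-rational.

The two paths of length $a$ together form a subdiagram of type $D_{a+1}$, where $D_2=A_1\times A_1$ and $D_3=A_3$. The corresponding face is the vector representation, with closed orbit $Q^{2a}$. By Lemmas \ref{lem:quadric} and \ref{lem:face}, $Z$ is not strict $(a+1)$-Du Bois.

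For $a=2,3,4$, the ideal of $Z$ is minimally generated by $\binom r4$, $10$ and $27$ quadrics respectively. The codimensions are $\binom{r-2}2$, $5$ and $10$, which are smaller. So $Z$ is not a complete intersection at its vertex.
\end{proof}

\section{Higher Du Bois singularities and general homogeneous cones}\label{sec:general}

Two rows of the table in Theorem \ref{thm:classification-intro} remain to be treated. The variety $\IG(2,2r)$ is a smooth hyperplane section of $\Gr(2,2r)$, and $F_4/P_4$ is a smooth hyperplane section of $E_6/P_1$, so the next lemma covers both. We then exclude the varieties outside the table, beginning with self-dual representations and reducing the other cases to these by passing to faces.

\begin{lemma}\label{lem:section}
Let $X$ and $a$ be as in Section \ref{sec:minuscule}, with $a\geq2$, and let $X'$ be a smooth hyperplane section of $X$. The cone over $X'$ is strict $(a-1)$-Du Bois and strict $(a-1)$-rational. It is neither strict $a$-Du Bois nor strict $a$-rational.
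\end{lemma}

\begin{proof}
Let $h\in V$ define $X'$, and put $R'=R/(h)$. The Picard group of $X$ is generated by $\cO(1)$, and $\cO(-1)$ is acyclic, so it is not the canonical bundle. Thus $X'$ is Fano by adjunction. Write $\cB^p$ for the analogue of $\cA^p$ on $X'$, with $\cB^{-1}=0$. There are exact sequences
\begin{gather}
0\longrightarrow\cA^p(k-1)\stackrel{h}{\longrightarrow}\cA^p(k)\longrightarrow\cA^p(k)|_{X'}\longrightarrow0,\label{eq:restrict}\\
0\longrightarrow\cB^{p-1}(k-1)\stackrel{dh\wedge}{\longrightarrow}\cA^p(k)|_{X'}\longrightarrow\cB^p(k)\longrightarrow0.\label{eq:conormal}
\end{gather}

Let $p\leq a-1$. By Lemma \ref{lem:cohomology} and \eqref{eq:split}, $\cA^p(k)$ has no higher cohomology for $k\geq p-a$. By \eqref{eq:restrict}, $\cA^p(k)|_{X'}$ has none for $k\geq p-a+1$. By \eqref{eq:conormal} and induction on $p$, $\cB^p(k)$ has none for $k\geq p-a+1$, and in particular for $k\geq0$.

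For $k\geq1$, both sequences therefore remain exact on global sections. The first gives $H^0(\cA^p(k)|_{X'})=(\Omega^p_R/h\Omega^p_R)_k$, because $X$ satisfies (A). For $p=0$ this shows that $X'$ is projectively normal with coordinate ring $R'$. The second sequence then gives, by induction on $p$ and by \eqref{eq:nonpositive} in degree $0$,
\[
H^0(X',\cB^p(k))=\bigl(\Omega^p_R/(h\Omega^p_R+dh\wedge\Omega_R^{p-1})\bigr)_k=\Omega^p_{R',k}.
\]
Hence $X'$ satisfies all three conditions of Lemma \ref{lem:criterion} for $m=a-1$.

Finally take $p=a$ and $k=1$. Neither $\cB^{a-1}$ nor $\cA^a(1)$ has higher cohomology, and $a-1\geq1$. The two sequences thus give
\[
H^{a-1}(X',\cB^a(1))\cong H^{a-1}(X',\cA^a(1)|_{X'})\cong H^a(X,\cA^a),
\]
which is non-zero by Lemma \ref{lem:cohomology}(3). So condition (B) fails for $m=a$.
\end{proof}

\begin{lemma}\label{lem:selfdual}
Suppose that $G$ is simple, $V_\lambda$ is self-dual, and $Z(G,\lambda)$ is strict $1$-Du Bois. Then $(G,\lambda)$ is one of the following, where $C_1=A_1$ and $C_2=B_2$:
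\begin{enumerate}
\item $(C_r,\omega_1)$ with $r\geq1$, and $X$ is a linear space;
\item $(B_r,\omega_1)$ with $r\geq3$, $(D_r,\omega_1)$ with $r\geq4$, $(A_3,\omega_2)$, $(B_3,\omega_3)$, $(C_2,\omega_2)$, $(D_4,\omega_3)$, $(D_4,\omega_4)$ or $(G_2,\omega_1)$, and $X$ is a quadric;
\item $(C_r,\omega_2)$ with $r\geq3$, $(B_4,\omega_4)$ or $(F_4,\omega_4)$, and $X$ is $\IG(2,2r)$, $S_{10}$ or $F_4/P_4$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\Omega^1_X$ has a filtration whose quotients are of the form $E_{-\beta}$, with $\beta$ a root. By Theorem \ref{thm:bott} and Lemma \ref{lem:low}, every summand of $\bigwedge^2V$ then has highest weight $2\lambda-\beta$ for some root $\beta$.

If $V$ is symplectic, then $\bigwedge^2V$ contains the trivial representation, so $2\lambda$ is a root. This happens only for $(C_r,\omega_1)$.

If $V$ is orthogonal, then $\bigwedge^2V=\mathfrak{so}(V)$ contains the adjoint representation. So $2\lambda=\theta+\beta$, where $\theta$ is the highest root. Suppose that $\beta=\theta$. Then $U$ is the minimal nilpotent orbit, and its Kirillov--Kostant symplectic form has degree $1$. Contracting this form with the Euler field gives a non-zero section of $\Omega^1_X(1)$, contrary to Lemma \ref{lem:low}. Hence $\beta\neq\theta$, and $|\lambda|<|\theta|$.

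In the exceptional types, the non-zero dominant weights shorter than $\theta$ are $\omega_1$ for $G_2$, $\omega_4$ for $F_4$, $\omega_1$ and $\omega_6$ for $E_6$, and $\omega_7$ for $E_7$. Only the first two give orthogonal representations. In the classical types we use standard coordinates to list the roots $\beta\neq\theta$ for which $(\theta+\beta)/2$ is a non-zero dominant weight.
\begin{itemize}
\item In type $A_r$ we have $\theta=e_1-e_{r+1}$, and all coordinates of $\theta+\beta$ must have the same parity. This forces $r=3$ and $\beta=e_2-e_3$.
\item In types $B_r$ $(r\geq3)$ and $D_r$ $(r\geq4)$ we have $\theta=e_1+e_2$, and the same parity condition applies. If the coordinates are even, then $\beta=e_1-e_2$. If they are odd, then $\beta=e_3$ in $B_3$, or $\beta=e_3+e_4$ in $B_4$, or $\beta=e_3\pm e_4$ in $D_4$.
\item In type $C_r$ $(r\geq2)$ we have $\theta=2e_1$, and all coordinates must be even. This forces $\beta=2e_2$.
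\end{itemize}
These are the pairs in (2) and (3).
\end{proof}

\begin{lemma}\label{lem:list}
If $Z(G,\lambda)$ is strict $1$-Du Bois, then $X$ is a linear space or appears in the table of Theorem \ref{thm:classification-intro}.
\end{lemma}

\begin{proof}
We may discard the simple factors of $G$ on which $\lambda$ vanishes. By Lemmas \ref{lem:product} and \ref{lem:selfdual}, we may then assume that $G$ is simple and that $V$ is not self-dual. So $G$ has type $A_r$, or $D_r$ with $r\geq5$ odd, or $E_6$. The pairs
\[
(A_1,j\omega_1),\quad (A_j,\omega_1+\omega_j)\quad(j\geq2),\qquad (A_5,\omega_3),\quad(D_5,\omega_2),\quad(D_6,\omega_5),\quad(D_6,\omega_6)
\]
are self-dual and absent from Lemma \ref{lem:selfdual}. By Lemma \ref{lem:face}, none of them is a face of $(G,\lambda)$.

The first family shows that each fundamental weight has coefficient $0$ or $1$ in $\lambda$. If there were several marked roots, the segment of the diagram joining a closest pair would give a face in the second family. Thus $\lambda=\omega_i$ is fundamental.

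In type $A_r$, the face $(A_5,\omega_3)$ occurs when $3\leq i\leq r-2$. So $i\in\{1,2,r-1,r\}$, and $X$ is a linear space or a Grassmannian of $2$-planes. In type $D_r$, the weight $\lambda$ is a half-spin weight, and a half-spin face of type $D_6$ occurs when $r\geq7$. So $r=5$ and $X=S_{10}$. In type $E_6$ we have $i\in\{1,3,5,6\}$, and the face $(D_5,\omega_2)$ occurs for $i=3$ and $i=5$. So $X$ is the Cayley plane.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $X\subsetneq\PP^N$ be a rational homogeneous variety embedded by a complete linear system, and let $m\geq1$. The cone $Z$ over $X$ is strict $m$-Du Bois precisely when $X$ appears in the table of Theorem \ref{thm:classification-intro} with $2m\leq\delta$. It is strict $m$-rational precisely when $X$ appears there with $2m<\delta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:criterion}, either property implies that $Z$ is strict $1$-Du Bois, so $X$ appears in the table by Lemma \ref{lem:list}. For quadrics, the stated ranges are those of Lemma \ref{lem:quadric}. For the other rows with $\delta=2a$ even, they are given by Theorem \ref{thm:examples}. For the two rows with $\delta=2a-1$ odd, they are given by Lemma \ref{lem:section}.
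\end{proof}

\begin{remark}
By Theorem \ref{thm:classification}, a singular cone over a rational homogeneous variety that is strict $5$-Du Bois or strict $4$-rational is a quadric. We do not know whether an arbitrary singularity with one of these two properties must be a local complete intersection.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem{CDM} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024), 849--873.

\bibitem{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker and C.~Weibel, \emph{$K$-theory of cones of smooth varieties}, J. Algebraic Geom. \textbf{22} (2013), 13--34.

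\bibitem{DB} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem{FL} R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, with an appendix by M.~Saito, Duke Math. J. \textbf{173} (2024).

\bibitem{GR} D.~Greb and S.~Rollenske, \emph{Torsion and cotorsion in the sheaf of K\"ahler differentials on some mild singularities}, Math. Res. Lett. \textbf{18} (2011), 1259--1269.

\bibitem{HH} C.~Haesemeyer and G.~Henderson-Walshe, \emph{$K_2$-regularity is equivalent to smoothness for toric varieties}, arXiv:2608.27761.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 543--567.

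\bibitem{KPR} H.~Kim, M.~Perlman and D.~Raychaudhury, \emph{Higher Du Bois singularities for determinantal varieties}, arXiv:2612.02858.

\bibitem{Kostant61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem{Kostant65} B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2, 147--159.

\bibitem{MOPW} M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

\bibitem{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, Algebr. Geom. \textbf{12} (2025).

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergebnisse der Mathematik (3) 52, Springer, 2008.

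\bibitem{SS} M.~Satriano and W.~Shen, \emph{$K$-regularity for finite quotient singularities}, arXiv:2609.21043.

\bibitem{Shen} W.~Shen, \emph{On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402.

\bibitem{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem{Snow} D.~M.~Snow, \emph{Vanishing theorems on compact Hermitian symmetric spaces}, Math. Z. \textbf{198} (1988), 1--20.

\end{thebibliography}

\end{document}
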